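\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,tikz,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\M}{\operatorname{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oc}{\overline{\chi}}

\begin{document}

\title{Elliptic Snowflake Flipping and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the snowflake-flipping theorems of Byun and Lai to the four-parameter
elliptic lozenge weights of Borodin, Gorin, and Rains. For a hexagon with holes
along three crossing lines in arbitrary position, a flip multiplies the tiling
generating function by an explicit product. We also show that the weights cannot
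be generalized further: a nondegenerate weighting for which flipping holds at
every position of the core is, up to gauge, an elliptic weighting or a limit of
elliptic weightings. Those that are positive on the whole lattice are exactly
Lai's.
\end{abstract}

\maketitle

\section{Introduction}

A snowflake region is a hexagon on the triangular lattice from which one removes
the triangle bounded by three crossing lattice lines, together with some unit
triangles along these lines. Byun \cite[Theorem 2.1]{Byun} found that if the
lines are moved, with their holes, so that the central triangle is turned over,
then the number of lozenge tilings is multiplied by a simple product. His theorem
contains the shuffling theorem of Lai and Rohatgi \cite{LR} and the
bowtie-squeezing theorem of Ciucu, Lai, and Rohatgi \cite{CLR} in their
unweighted forms. For other product formulas for ratios of tiling counts, see
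\cite{ByunLai,Condon,Fulmek,LaiSemi}.

Lai \cite[Theorem 2.1]{Lai} recently obtained a weighted version, in which a
vertical lozenge with shifted horizontal coordinate $m$ has weight
$(Xq^m+Yq^{-m})/2$ and the remaining lozenges have weight $1$. To our knowledge,
this is the most general flipping theorem so far. Its weights have two essential
parameters and single out one of the three lines. They are a degenerate case of
the elliptic weights of Borodin, Gorin, and Rains \cite{BGR}, which Schlosser
\cite{Sch} had found in an equivalent form for lattice paths.

In this paper, we determine all nondegenerate weights for which snowflake
flipping holds. Theorem \ref{main} proves a flipping formula for the full
four-parameter elliptic family, where lozenges of all three orientations carry
weights. It contains Lai's theorem as a special case. It also gives elliptic
versions of a symmetry found by Rosengren \cite[Corollary 2.2]{Rosen} and of
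Byun's formula for cyclically symmetric tilings.

Theorem \ref{converse} is the converse. We start from arbitrary lozenge weights,
with no relation imposed between the weights before and after the flip, and show
that flipping a unit triangle already forces the weights to be elliptic or a
limit of elliptic weights. In \cite{BGR} the elliptic weights were found by
looking for theta products with a factored partition function. Here nothing is
assumed about the form of the weights. Theorem \ref{positive} then characterizes
Lai's weights by positivity.

The proof of Theorem \ref{main} follows Byun's strategy, also used by Lai, of
fixing the lozenges that cross the three lines. We compare the resulting pieces
by taking factors out of the rows and columns of a determinant, as Byun
\cite{Byun} and Fulmek \cite{Fulmek} do. The entries of our determinant are
Schlosser's elliptic binomial coefficients. General hexagons are handled by the
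forced-lozenge idea of Ciucu and Lai \cite{CL}, which is applied to unweighted
snowflakes in \cite{Byun} and outlined for $q$-weights in \cite{Lai}. The converse
needs a different method. We derive a local relation among the weights and solve
it with a plane cubic curve.

Section 2 states the theorems, and Section 3 gives applications. In Section 4 we
deduce the flipping theorem from a shuffling lemma, whose proof occupies Section
5. Section 6 proves the two converse theorems.

\section{Statement of the main theorems}

Write $[n]=\{1,\dots,n\}$. Indices $i$ are taken modulo $6$. Let $\ee_i$ be the
unit vector at angle $180^\circ-60^\circ i$, so that $\ee_3$ points east and
$\ee_i+\ee_{i+2}=\ee_{i+1}$. For a point $P$ put $h_i(P)=2\,P\cdot\ee_i$. Then
$h_1+h_3+h_5=0$.

Let $x\ge0$ be an integer. The \emph{core} is a triangle of side $x$ centered at
the origin, and the unit triangular lattice is placed so that the core is a
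lattice triangle. If the core points up, call its top, right, and left vertices
$P_1=P_2$, $P_3=P_4$, and $P_5=P_6$. If it points down, call its left, right, and
bottom vertices $P_6=P_1$, $P_2=P_3$, and $P_4=P_5$. In both cases
\begin{equation}\label{core}
h_i(P_i)=x,\qquad P_{i+1}=P_i+x_i\ee_{i+2},
\end{equation}
where $(x_1,\dots,x_6)$ is $(0,x,0,x,0,x)$ for the up-pointing core and
$(x,0,x,0,x,0)$ for the down-pointing core.

Let $n_1,\dots,n_6$ be positive integers with $n_i\le n_{i-1}+n_{i+1}$. Surround
the core by the hexagon whose $i$-th side lies on the line through
$P_i+n_i\ee_i$ parallel to $\ee_{i+2}$. The $i$-th \emph{axis} runs from $P_i$ in
direction $\ee_i$ to the boundary. Its length is $\ell_i=\min(n_{i-1},n_i)$, and
we number its unit intervals $1,\dots,\ell_i$ outward. The part of the hexagon
outside the core between axes $i$ and $i+1$ is the $i$-th \emph{sector} (see
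Figure \ref{fig}).

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.9]
\foreach \sh/\aa/\bb in {0/90/90,7/150/30}{
\begin{scope}[xshift=\sh cm]
\foreach \rr/\ii/\jj in {0/1/2,-120/3/4,-240/5/6}{
\begin{scope}[rotate=\rr]
\draw[dashed] (\aa:.7)--++(120:2) coordinate (E\ii);
\draw[dashed] (\bb:.7)--++(60:2) coordinate (E\jj);
\node at (90:1.7) {$\ii$}; \node at (30:1.7) {$\jj$};
\end{scope}}
\draw[thick] (E1)--(E2)--(E3)--(E4)--(E5)--(E6)--cycle;
\fill (\aa:.7)--(\aa-120:.7)--(\aa-240:.7)--cycle;
\end{scope}}
\end{tikzpicture}
\caption{Cores, axes (dashed), and sectors of $H$ (left) and $\oH$ (right) when
all $n_i$ are equal.}\label{fig}
\end{figure}

Choose sets $A_i,B_{i-1},C_i\subseteq[\ell_i]$ with
$C_i\cap(A_i\cup B_{i-1})=\emptyset$ and $1\notin A_i\cap B_i$. Remove the core.
From sector $i$, remove the unit triangles along axis $i$ at the positions in
$A_i$ and those along axis $i+1$ at the positions in $B_i$. The intervals of axis
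$i$ at the positions in $C_i$ are \emph{barriers}, which lozenges may not cross.
We denote the resulting region by $H$ if the core points up and by $\oH$ if it
points down. For $n_1=\dots=n_6=n$ these are the regions
$H_{n,x}(\mathbf A,\mathbf B,\mathbf C)$ and
$\oH_{n,x}(\mathbf A,\mathbf B,\mathbf C)$ of \cite{Lai}.

To treat the elliptic weights and their degenerations together, we isolate the
identity that they share. A \emph{Weierstrass system} over a field consists of
nonzero elements $\br m$ for $m\ge1$ and nonzero elements $f_1(m),f_3(m),f_5(m)$
for $m\in\Z$, with the following property. Whenever $d,e\ge1$ and $a,b,c$ are
integers with $a+b+c=d-e$, the function $F(m)=f_1(a+m)f_3(b+m)f_5(c+m)$ satisfies
\begin{equation}\label{W}
\br{d+e}F(0)=\br d F(e)+\br e F(-d).
\end{equation}

The main examples are the \emph{elliptic systems}
\begin{equation}\label{ell}
\br m=\sigma(m\delta),\qquad f_i(m)=\sigma(u_i+m\delta)\quad(i=1,3,5),\qquad
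u_1+u_3+u_5=0.
\end{equation}
Here $\sigma$ is the Weierstrass sigma function of a period lattice $\Omega$, and
the complex parameters are such that none of these values is zero. In this case
\eqref{W} is the classical three-term identity. It says that the residues of the
elliptic function
\[
\frac{\sigma(z+u_1+a\delta)\,\sigma(z+u_3+b\delta)\,\sigma(z+u_5+c\delta)}
{\sigma(z)\,\sigma(z-e\delta)\,\sigma(z+d\delta)}
\]
sum to zero. We refer to \cite[Chapter XX]{WW} for the standard facts on elliptic
functions used below.

The following operations take Weierstrass systems to Weierstrass systems.
\begin{enumerate}
\item[(P1)] Multiply any of the four functions by a nonzero constant.
\item[(P2)] Multiply each $f_i(m)$ by $\kappa_i^m$, where
$\kappa_1\kappa_3\kappa_5=1$.
\item[(P3)] Multiply all four functions by $\mu^{m^2}$, where $\mu\neq0$.
\item[(P4)] Shift the arguments of $f_1,f_3,f_5$ by integers with sum $0$.
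\item[(P5)] Permute $f_1,f_3,f_5$, or replace every $f_i(m)$ by $f_i(-m)$.
\end{enumerate}
Indeed, (P1)--(P3) multiply the three terms of \eqref{W} by a common factor,
while (P4) and (P5) permute the instances of \eqref{W}. The reflection in (P5)
exchanges $d$ and $e$.

Given a system, define $f_i$ for even $i$ by $f_{i}(m)=f_{i+3}(-m)$. A lozenge
with center $P$ whose short diagonal is parallel to $\ee_i$ receives the weight
\[
f_i(h_i(P)).
\]
The \emph{tiling generating function} $\M(R)$ of a region $R$ is the sum, over
its tilings, of the product of the lozenge weights. For a function $g$ write
$g(m)_k=g(m)g(m+1)\cdots g(m+k-1)$, and define $\br m_k$ in the same way. Put
\[
\Psi_i(S)=\prod_{k\in S}\br k_x\,f_i(k)_x,\qquad
K_i=\Psi_i(A_i)\,\Psi_{i+1}(B_i)\prod_{k=1}^{n_i}\br k_x\,f_i(k)_x\,f_{i+1}(k)_x .
\]

\begin{thm}\label{main}
For every Weierstrass system, and in particular for every elliptic system,
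\begin{equation}\label{maineq}
\M(\oH)=\frac{K_1K_3K_5}{K_2K_4K_6}\,\M(H).
\end{equation}
The identity remains true if both sides are restricted to the tilings whose
lozenges cross the six axes at any prescribed sets of positions.
\end{thm}

When the $n_i$ are equal, the products over $k\in[n_i]$ cancel, and the factor
becomes
\begin{equation}\label{centered}
\prod_{j=1}^3\frac{\Psi_{2j-1}(A_{2j-1})\,\Psi_{2j}(B_{2j-1})}
{\Psi_{2j}(A_{2j})\,\Psi_{2j+1}(B_{2j})}.
\end{equation}

We turn to the converse. Identify a point with its coordinates $(h_1,h_3,h_5)$,
and set
\[
\Lambda=\{(a,b,c)\in\Z^3:a+b+c=0\},\qquad
\Lambda_j=\{(a,b,c)\in\Lambda:a-b\equiv j \ (\mathrm{mod}\ 3)\}.
\]
The sets $\Lambda_1$ and $\Lambda_2$ are the vertex sets of two copies
$\mathcal T$ and $\overline{\mathcal T}$ of the unit triangular lattice. The
points of $\Lambda_0$ are the centers of the up-pointing unit triangles of
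$\mathcal T$, and also of the down-pointing unit triangles of
$\overline{\mathcal T}$. If $x\equiv1\pmod 3$ and $N\in\Lambda_0$, then the
translate $H+N$ is a region of $\mathcal T$, and $\oH+N$ is a region of
$\overline{\mathcal T}$.

A \emph{weighting} $w$ assigns an arbitrary nonzero complex number to each
lozenge of $\mathcal T$ and to each lozenge of $\overline{\mathcal T}$. We write
$\M_w$ for its generating functions. We call $w$ \emph{nondegenerate} if $\M_w$
is nonzero on every lattice hexagon with sides $1,1,m,1,1,m$, for $m\ge1$, in any
orientation. Positive weightings are nondegenerate, and so are those given by
Weierstrass systems (Remark \ref{nondeg}).

Two weightings are \emph{gauge equivalent} if their quotient on each lozenge
$\Delta\cup\Delta'$ is $g(\Delta)g(\Delta')$, for some function $g$ on unit
triangles. For a vertex $v$, let $w_i(v)$ be the weight of the lozenge whose
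short diagonal joins $v$ to $v+\ee_i$. The \emph{cube weight}
\[
\chi(v)=\frac{w_1(v)\,w_3(v)\,w_5(v)}{w_2(v)\,w_4(v)\,w_6(v)}
\]
is the ratio of the weights of the two tilings of the unit hexagon centered at
$v$. It is standard that two weightings are gauge equivalent if and only if they
have the same cube weights \cite{Kenyon}. For a Weierstrass system,
\begin{equation}\label{cube}
\chi(a,b,c)=\frac{f_1(a+1)f_3(b+1)f_5(c+1)}{f_1(a-1)f_3(b-1)f_5(c-1)}.
\end{equation}
This expression is defined on all of $\Lambda$ and is unchanged by (P1)--(P3).
For an elliptic system it is the cube weight of Borodin, Gorin, and Rains in
additive notation (see \cite[Section 2.2]{Betea}).

\begin{thm}\label{converse}
The following conditions on a nondegenerate weighting $w$ are equivalent.
\begin{enumerate}
\item[(a)] Let $x=1$ and $n_1=\dots=n_6=3$. For every $N\in\Lambda_0$ and all sets
$A_i,B_i$, the ratio $\M_w(\oH+N)/\M_w(H+N)$ has the same value for all choices
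of barriers that make the denominator nonzero.
\item[(b)] For every $x\equiv1\pmod3$, all $n_1,\dots,n_6$ as above, and every
$N\in\Lambda_0$, there are nonzero numbers $c,\alpha_i(k),\beta_i(k)$ such that,
for all sets $A_i,B_i,C_i$,
\[
\M_w(\oH+N)=c\prod_{i=1}^6\Big(\prod_{k\in A_i}\alpha_i(k)
\prod_{k\in B_i}\beta_i(k)\Big)\,\M_w(H+N).
\]
\item[(c)] The weighting $w$ is gauge equivalent to that of a Weierstrass system
over $\CC$.
\item[(d)] The cube weights of $w$ are the pointwise limit of the cube weights of
a sequence of elliptic systems.
\end{enumerate}
\end{thm}

\begin{thm}\label{positive}
A positive weighting satisfies the conditions of Theorem \ref{converse} if and
only if, after a rotation by a multiple of $120^\circ$, it is gauge equivalent to
the weighting given by $f_1=f_5=1$ and $f_3(m)=(Xq^m+Yq^{-m})/2$, for some real
$q\ge1$ and $X,Y\ge0$ with $X+Y>0$.
\end{thm}

\begin{rmk}
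Theorem \ref{positive} concerns positivity on the whole lattice. On any given
pair of finite regions, elliptic weights can be positive: take $\Omega$
rectangular, the $u_i$ real, and $\delta$ real and small, and correct the signs
by (P1). If $H$ is tileable, the last assertion of Theorem \ref{main} then says
that the positions of the lozenges crossing the axes have the same joint
distribution in random tilings of $H$ and of $\oH$.
\end{rmk}

\section{Applications to weighted enumeration of tilings}

\subsection{The theorems of Lai and Byun}\label{seclai}
Take
\[
\br m=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad f_1=f_5=1,\qquad
f_3(m)=\frac{Xq^{z+m}+Yq^{-z-m}}2 .
\]
Since $\br{d+e}=\br d q^{\pm e}+\br e q^{\mp d}$, this is a Weierstrass system.
In the notation of \cite{Lai}, we have $\prod_{k\in S}f_3(k)_x=E_{x,z}(S+x)$ and
$\prod_{k\in S}f_6(k)_x=E'_{x,z}(S+x)$. Thus \eqref{centered} equals
\[
\frac{E_{x,z}(A_3+x)\,E'_{x,z}(B_5+x)}{E_{x,z}(B_2+x)\,E'_{x,z}(A_6+x)}
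\prod_{j=1}^3\frac{\prod_{k\in A_{2j-1}}\br k_x\prod_{k\in B_{2j-1}}\br k_x}
{\prod_{k\in A_{2j}}\br k_x\prod_{k\in B_{2j}}\br k_x},
\]
which is \cite[Theorem 2.1]{Lai}. The system $\br m=m$, $f_i=1$ gives
\cite[Theorem 2.1(a)]{Byun}.

\subsection{An elliptic version of Rosengren's symmetry}
Suppose that there are no unit holes or barriers and that
$n_1+n_3+n_5=n_2+n_4+n_6=\nu$. The $i$-th side of the hexagon then has length
$x_i+\nu-n_i-n_{i+3}$. Hence a half-turn takes $\oH$ to a region $H'$ with the
same outer hexagon as $H$, in which the core has moved so that $n_i$ and
$n_{i+3}$ are exchanged. If the $f_i$ are even functions, the half-turn preserves
weights. With coordinates measured from the center of the core in each region, we
obtain
\[
\M(H')=\M(H)\prod_{i=1}^6\Big(\prod_{k=1}^{n_i}\br k_x\,f_i(k)_x\,
f_{i+1}(k)_x\Big)^{(-1)^{i-1}} .
\]
Rosengren's symmetry \cite[Corollary 2.2]{Rosen} is the case $X=Y=1$, $z=0$ of
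the system in Section \ref{seclai}. For an elliptic example, let $u_1,u_3,u_5$ be
three nonzero half-periods with sum $0$. By (P1) and (P2), we may then take
$f_1,f_3,f_5$ to be the three even sigma functions evaluated at $m\delta$.

As a check, take unit weights, $x=1$, and $(n_1,\dots,n_6)=(1,4,5,3,3,2)$. The
factor is $1!\,5!\,3!/(4!\,3!\,2!)=5/2$. This agrees with the counts $544$ and
$1360$ given in \cite{Rosen} for these two regions.

\subsection{Cyclically symmetric tilings}
If $f_1=f_3=f_5$, the weights are invariant under rotation by $120^\circ$. One
such system is $\br m=q^{3m}-q^{-3m}$, $f_1(m)=f_3(m)=f_5(m)=q^m$, in which every
cube has weight $q^6$. Elliptic examples come from
$(u_1,u_3,u_5)=(\omega/3,\omega/3,-2\omega/3)$ with
$\omega\in\Omega\setminus3\Omega$. Here $f_5/f_1$ is a constant times an
exponential, so (P1) and (P2) make the three functions equal.

For such a system, let $\M_r(R)$ be the sum over the tilings of $R$ invariant
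under the rotation, where each orbit of three lozenges contributes its common
weight once. The following result extends \cite[Theorem 2.1(b)]{Byun}. It is
proved at the end of Section 4.

\begin{cor}\label{cyclic}
If $f_1=f_3=f_5$ and $n_i,A_i,B_i,C_i$ depend only on the parity of $i$, then
$\M_r(\oH)=(K_1/K_2)\,\M_r(H)$.
\end{cor}

\section{Proof of the flipping theorem}

There is nothing to prove if $x=0$, so let $x\ge1$. Fix $i$ and put $n=n_i$. For
$y\in\{0,x\}$, we work in whichever of $H$ and $\oH$ has $x_i=y$. Consider the
semihexagon with vertices $P_i$, $P_{i+1}$, $P_{i+1}+n\ee_{i+1}$, and
$P_i+n\ee_i$. For $1\le r\le n$ and $0\le s\le y+r-1$, let $\Delta(r,s)$ be the
unit triangle with vertices $Q$, $Q+\ee_i$, and $Q+\ee_{i+1}$, where
\[
Q=Q(r,s)=P_i+(r-1)\ee_i+s\,\ee_{i+2}.
\]
For $s\ge1$, let $\nabla(r,s)$ be the unit triangle between $\Delta(r,s-1)$ and
$\Delta(r,s)$. These triangles fill the semihexagon.

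The three lozenges of the lattice that contain $\Delta(r,s)$ are obtained by
adding $\nabla(r,s)$, $\nabla(r,s+1)$, or $\nabla(r+1,s+1)$. We call them its
$L$-, $R$-, and $V$-lozenge, respectively. Write $L=f_i$, $R=f_{i+1}$, and
$V=f_{i+2}$. By \eqref{core}, their weights are $L(\alpha)$, $R(\beta)$, and
$V(\beta-\alpha)$, where
\begin{equation}\label{labels}
\alpha=h_i(Q)+1=x+2r-s-1,\qquad \beta=h_{i+1}(Q)+1=x-y+r+s .
\end{equation}
We call $(\alpha,\beta)$ the \emph{label} of $\Delta(r,s)$.

For $A,B\subseteq[n]$, let $S_y(A,B)$ be the semihexagon with the dents
$\Delta(k,0)$, $k\in A$, and $\Delta(k,y+k-1)$, $k\in B$, removed. It has no
tiling unless $|A|+|B|=n$. If $1\in A\cap B$, then $S_x(A,B)$ has no tiling,
because the triangles $\nabla(1,s)$ cannot all be covered. In that case we also
set $\M(S_0(A,B))=0$, since the same triangle would be removed twice.

The next lemma is an elliptic counterpart of the shuffling identities in
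\cite{LaiSemi} and \cite[Lemmas 4.2 and 4.3]{Lai}. It applies to all six sectors.

\begin{lem}\label{shuffle}
For all $A,B\subseteq[n]$,
\[
\M(S_x(A,B))=\frac{\Psi_i(A)\,\Psi_{i+1}(B)}{\prod_{k=1}^n\br k_x}\,\M(S_0(A,B)).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix sets $W_i\subseteq[\ell_i]\setminus(A_i\cup B_{i-1}\cup C_i)$, and consider
the tilings in which lozenges cross axis $i$ exactly at the positions in $W_i$.
By \eqref{core}, the crossing lozenge at position $k$ has weight $f_i(x+2k-1)$ in
both $H$ and $\oH$. The rest of such a tiling consists of independent tilings of
the six sectors, where sector $i$ has dents at $A_i\cup W_i$ and
$B_i\cup W_{i+1}$. Let $Z_i(y)$ be the generating function of this dented sector
when $x_i=y$. As above, it is $0$ if both dent sets contain $1$.

Sector $i$ is the semihexagon with two corner triangles, of sides $n_i-\ell_i$
and $n_i-\ell_{i+1}$, cut off. The corners do not overlap, since
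$n_i\le\ell_i+\ell_{i+1}$. They contain none of the dents, since
$\ell_i,\ell_{i+1}\ge1$. Put
\[
A=A_i\cup W_i\cup([n_i]\setminus[\ell_i]),\qquad
B=B_i\cup W_{i+1}\cup([n_i]\setminus[\ell_{i+1}]).
\]
In $S_y(A,B)$, the $L$-lozenge of $\Delta(r,s)$ is forced for
$1\le s\le r-\ell_i-1$. This follows by induction on $s$, because the other two
neighbors $\Delta(r,s-1)$ and $\Delta(r-1,s-1)$ of $\nabla(r,s)$ are removed or
already covered. By symmetry, the $R$-lozenge of $\Delta(r,y+r-1-s)$ is forced
for $1\le s\le r-\ell_{i+1}-1$. These lozenges and the added dents fill the two
corners exactly. By \eqref{labels}, their weights are $L(x+2r-s-1)$ and
$R(x+2r-s-1)$, which do not depend on $y$.

Thus $\M(S_y(A,B))$ is $Z_i(y)$ times a nonzero factor independent of $y$. Lemma
\ref{shuffle} now gives
\begin{equation}\label{sector}
Z_i(x)=K_i\,\rho_i\,\rho_{i+1}\,Z_i(0),\qquad\text{where}\quad
\rho_i=\frac{\Psi_i(W_i)}{\Psi_i([\ell_i])}.
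\end{equation}
Passing from $H$ to $\oH$ replaces $Z_i(0)$ by $Z_i(x)$ for odd $i$, and $Z_i(x)$
by $Z_i(0)$ for even $i$. Every axis borders one odd and one even sector, so all
the $\rho_i$ cancel. The restricted generating functions therefore differ by the
factor $K_1K_3K_5/(K_2K_4K_6)$. Summing over $W_1,\dots,W_6$ proves
\eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclic}]
An invariant tiling amounts to a choice of sets $W_1=W_3=W_5$ and $W_2=W_4=W_6$
together with tilings of the dented sectors $1$ and $2$. Its weight is the product
of the weights of these two tilings and of the lozenges crossing axes $1$ and
$2$. By \eqref{sector}, the flip multiplies the contribution of $(W_1,W_2)$ by
$K_1\rho_1\rho_2/(K_2\rho_2\rho_3)$. This equals $K_1/K_2$, because
$\rho_3=\rho_1$.
\end{proof}

\section{Proof of the shuffling lemma}

We first encode tilings by paths. This step is valid for arbitrary nonzero
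lozenge weights. An \emph{$R$-step} goes from $\Delta(r,s)$ to $\Delta(r,s+1)$,
and a \emph{$V$-step} goes from $\Delta(r,s)$ to $\Delta(r+1,s+1)$. The weight of
a step is the weight of the $R$- or $V$-lozenge of its initial triangle, divided
by the weight of the $L$-lozenge of its final triangle.

Let $|A|+|B|=n$ and $1\notin A\cap B$. Given a tiling of $S_y(A,B)$, draw the
corresponding step for each $R$-lozenge and each $V$-lozenge. This is a bijection
onto the families of disjoint paths from the triangles $\Delta(l,0)$,
$l\in[n]\setminus A$, to the triangles $\Delta(k,y+k-1)$, $k\in B$. The triangles
$\Delta(r,s)$ with $s\ge1$ that lie on no path are exactly those covered by their
$L$-lozenges. So the weight of the tiling is $\Pi_y$ times the weight of the
paths, where $\Pi_y$ is the product of the weights of the $L$-lozenges of all
$\Delta(r,s)$ with $s\ge1$.

By planarity, disjoint paths join the starting and ending points in increasing
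order. In this situation the Lindstr\"om--Gessel--Viennot theorem \cite{GV,Lind}
says that their generating function is the determinant of the single-path
generating functions. Hence
\begin{equation}\label{LGV}
\M(S_y(A,B))=\Pi_y\,\det\big(T_y(l,k)\big)_{l\in[n]\setminus A,\ k\in B},
\end{equation}
where $T_y(l,k)$ is the total weight of the paths from $\Delta(l,0)$ to
$\Delta(k,y+k-1)$.

We now use the weights of a Weierstrass system. Write $\br m!=\br 1_m$. For
elliptic systems, the following lemma is \cite[Theorem 2.1]{Sch} in another
gauge. We repeat the induction to show that only \eqref{W} is needed.

\begin{lem}\label{path}
Let $\gamma=\beta-\alpha$. The paths with $d$ $V$-steps and $e$ $R$-steps that
start at a triangle with label $(\alpha,\beta)$ have total weight
\[
G(d,e)=\frac{\br{d+e}!}{\br d!\,\br e!}\cdot
\frac{L(\alpha)\,R(\beta+d)_e\,V(\gamma+e)_d}{L(\alpha-e)_{d+e+1}}.
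\]
\end{lem}

\begin{proof}
By \eqref{labels}, the paths end at a triangle with label
$(\alpha+d-e,\beta+2d+e)$. If $d=0$ or $e=0$, there is one path. Its weight is
$R(\beta)_e/L(\alpha-e)_e$ or $V(\gamma)_d/L(\alpha+1)_d$, as claimed. For
$d,e\ge1$ we classify the paths by their last step, so it suffices to check that
the stated product satisfies
\begin{equation}\label{rec}
L(\alpha+d-e)\,G(d,e)=R(\beta'+d)\,G(d,e-1)+V(\gamma'+e)\,G(d-1,e),
\end{equation}
where $\beta'=\beta+d+e-1$ and $\gamma'=\gamma+d+e-1$. We have
\[
\frac{G(d,e-1)}{G(d,e)}=
\frac{\br e\,L(\alpha-e)\,V(\gamma'-d)}{\br{d+e}\,R(\beta')\,V(\gamma')},\qquad
\frac{G(d-1,e)}{G(d,e)}=
\frac{\br d\,L(\alpha+d)\,R(\beta'-e)}{\br{d+e}\,R(\beta')\,V(\gamma')}.
\]
Thus \eqref{rec} is the identity $\br{d+e}F(0)=\br eF(-d)+\br dF(e)$ for
\[
F(m)=f_i(\alpha+d-e+m)\,f_{i+2}(\gamma'+m)\,f_{i+4}(-\beta'+m),
\]
where we used $f_{i+4}(m)=R(-m)$. The functions $f_i,f_{i+2},f_{i+4}$ form a
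Weierstrass system by (P5), and $(\alpha+d-e)+\gamma'-\beta'=d-e$. So this is an
instance of \eqref{W}.
\end{proof}

\begin{rmk}\label{nondeg}
The paths in Lemma \ref{path} encode the tilings of a hexagon with sides
$1,d,e,1,d,e$. Taking $(d,e)=(m,1)$, we see that a hexagon with sides
$1,1,m,1,1,m$, in any position and orientation, has generating function
$\br{m+1}/\br1$ times a Laurent monomial in values of the $f_i$. In particular,
this generating function is nonzero.
\end{rmk}

\begin{proof}[Proof of Lemma \ref{shuffle}]
Both sides vanish unless $|A|+|B|=n$ and $1\notin A\cap B$, so we may use
\eqref{LGV}. If $k<l$, then $T_y(l,k)=0$. If $k\ge l$, apply Lemma \ref{path}
with $\alpha=x+2l-1$, $\beta=x-y+l$, $d=k-l$, and $e=y+l-1$. Here $\gamma+e=0$
for both values of $y$, and we get
\[
T_y(l,k)=\frac{\br{y+k-1}!}{\br{k-l}!\,\br{y+l-1}!}\cdot
\frac{L(x+2l-1)\,R(x-y+k)_{y+l-1}\,V(0)_{k-l}}{L(x-y+l)_{y+k}}.
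\]
It follows that, for all $k$ and $l$,
\[
T_x(l,k)=\frac{\br k_x\,R(k)_x}{\br l_x\,L(l)_x}\,T_0(l,k).
\]
By \eqref{labels}, $\Pi_y=\prod_{r=1}^nL(x-y+r)_{y+r-1}$, so
$\Pi_x=\Pi_0\prod_{r=1}^nL(r)_x$. Taking the factors out of the rows and columns
in \eqref{LGV} gives
\[
\M(S_x(A,B))=\prod_{r=1}^nL(r)_x\cdot
\frac{\Psi_{i+1}(B)}{\Psi_i([n]\setminus A)}\,\M(S_0(A,B)).
\]
Since $\Psi_i(A)\,\Psi_i([n]\setminus A)=\prod_{r=1}^n\br r_x\,L(r)_x$, the lemma
follows.
\end{proof}

\section{Proof of the converse theorems}

Let $v_1=(1,0,-1)$, $v_2=(0,-1,1)$, and $v_3=(-1,1,0)$, with indices $j$ taken
modulo $3$. These are the top, left, and right vertices of the up-pointing unit
core. For a point $N$, write
\[
\chi_j=\chi(N+v_j),\qquad \oc_j=\chi(N-v_j),\qquad
t_j=1+\chi_j+\chi_j\chi_{j+1}.
\]
Let $v$ be a vertex and let $i$ be odd. The hexagon with sides $1,1,2,1,1,2$ and
interior vertices $v$ and $v+\ee_i$ has three tilings, with weights proportional
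to $1$, $\chi(v)$, and $\chi(v)\chi(v+\ee_i)$. Each difference $v_{j+1}-v_j$ is
one of $\ee_1,\ee_3,\ee_5$. Hence a nondegenerate weighting satisfies
\begin{equation}\label{nonzero}
1+\chi(v)\ne0\quad(v\in\Lambda_1\cup\Lambda_2),\qquad
t_j\ne0\quad(N\in\Lambda_0\cup\Lambda_1).
\end{equation}

The first lemma turns flipping into a local relation. The relation has the form
of a geometric $R$-matrix (compare \cite{ILP}), although we use nothing from that
theory.

\begin{lem}\label{local}
If a nondegenerate weighting satisfies condition \textup{(a)}, then for every
$N\in\Lambda_0$ and every $j$,
\begin{equation}\label{R}
1+\oc_j=(1+\chi_j)\,\frac{t_{j+1}}{t_j},\qquad\text{equivalently}\qquad
\oc_j=\chi_{j+1}\,\frac{t_{j+2}}{t_j}.
\end{equation}
\end{lem}

\begin{proof}
The two forms are equivalent because $(1+\chi_j)t_{j+1}=t_j+\chi_{j+1}t_{j+2}$.
By rotation through $120^\circ$, it suffices to treat $j=1$.

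Take $x=1$ and all $n_i=3$, and center the cores at $N-\ee_4-\ee_5\in\Lambda_0$.
For $l\in\{1,2\}$ choose the holes
\[
(A_4,B_4)=([3]\setminus\{l\},\emptyset),\qquad (A_5,B_5)=(\emptyset,\{2,3\}),
\]
and $(A_i,B_i)=([3],\emptyset)$ for $i\ne4,5$. For $k\in\{2,3\}$, put barriers at
all permitted positions except position $k$ of axis $5$. Sector $4$ needs three
dents, so a lozenge must cross there. Sectors $1,2,3,6$ then have one tiling
each. Sector $5$ is a mirror image of $S_y(\{2,3\},\{k\})$. Its tilings
correspond to single paths with $k-1$ steps of one kind and $y\le1$ steps of the
other, so its generating function is nonzero by nondegeneracy. Applying
\eqref{LGV} to sector $4$, we find that the two regions have generating functions
\[
c_k\,T_1(l,k)\qquad\text{and}\qquad \overline c_k\,T_0(l,k),
\]
where $c_k$ and $\overline c_k$ are nonzero and independent of $l$.

In sector $4$, replacing two consecutive steps $RV$ from $\Delta(r,s)$ by $VR$
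multiplies the weight of a path by $\chi(Q(r,s)+\ee_5)$. For $y=1$ and
$(r,s)=(1,0),(2,1),(2,0)$, this factor is $\chi_1,\chi_2,\chi_3$, respectively.
For $y=0$ and $(r,s)=(2,0)$, it is $\oc_1$. Let $p_y(l,k)$ be the weight of the
path that takes all its $R$-steps first. Listing the paths gives the following
values of $T_y(l,k)/p_y(l,k)$.
\begin{center}
\begin{tabular}{c|cccc}
$(l,k)$&$(1,2)$&$(2,3)$&$(1,3)$&$(2,2)$\\\hline
$y=1$&$1+\chi_1$&$t_2$&$t_1$&$1$\\
$y=0$&$1$&$1+\oc_1$&$1$&$1$
\end{tabular}
\end{center}
All entries are nonzero by \eqref{nonzero}. For each $l$, condition (a) says that
the ratio $\overline c_kT_0(l,k)/(c_kT_1(l,k))$ is the same for $k=2$ and $k=3$.
Therefore
\[
\frac{T_y(1,2)\,T_y(2,3)}{T_y(1,3)\,T_y(2,2)}
\]
is the same for $y=0$ and $y=1$. The factors $p_y$ cancel from this quotient,
because $p_y(l,3)/p_y(l,2)$ is the weight of one $V$-step that does not depend on
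$l$. What remains is $1+\oc_1=(1+\chi_1)t_2/t_1$.
\end{proof}

By Theorem \ref{main} and (P4), the weighting of a Weierstrass system over $\CC$
satisfies (a). It is nondegenerate by Remark \ref{nondeg}. Using (P4) once more,
we see that its cube weights \eqref{cube} satisfy \eqref{R} at every
$N\in\Lambda$.

The next lemma shows that four cube weights control all the others.

\begin{lem}\label{propagate}
Let $\chi$ be the cube weights of a nondegenerate weighting satisfying
\textup{(a)}, and let $v\in\Lambda_1$. If the cube weights $\chi^{(\nu)}$ of a
sequence of elliptic systems converge to $\chi$ at the four points $v$, $v+v_1$,
$v+v_2$, $v+v_3$, then they converge to $\chi$ on all of $\Lambda_1\cup\Lambda_2$.
\end{lem}

\begin{proof}
The set $\Lambda_1\cup\Lambda_2$ is the vertex set of a honeycomb. The cell with
center $N\in\Lambda_0$ carries the values
$\chi_1,\oc_3,\chi_2,\oc_1,\chi_3,\oc_2$ in cyclic order. We claim that
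convergence at three consecutive vertices of a cell implies convergence at all
six.

Suppose first that the three values are $\chi_2,\oc_1,\chi_3$. Relation \eqref{R}
for $j=1$ can be written as
\[
\chi_1\big(\oc_1(1+\chi_2)-\chi_2\chi_3\big)=\chi_2(1+\chi_3)-\oc_1.
\]
It holds for $\chi$ and for each $\chi^{(\nu)}$. For $\chi$, the coefficient of
$\chi_1$ equals $\chi_2t_2/t_1\ne0$. So we have convergence at $N+v_1$, and then
at the remaining two vertices by \eqref{R} and \eqref{nonzero}. The same argument
applies whenever the middle value is some $\oc_j$.

For the other three cases, put $\overline t_j=1+\oc_j+\oc_j\oc_{j-1}$. The two
forms of \eqref{R} give $\oc_j(1+\oc_{j-1})=\chi_{j+1}(1+\chi_{j+2})$, that is,
$\overline t_j=t_{j+1}$. It follows that
$\chi_j=\oc_{j-1}\overline t_{j-2}/\overline t_j$. This is \eqref{R} with $\chi$
and $\oc$ exchanged and the indices reversed, so the previous argument applies
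again. The claim is proved.

The four given points are a vertex of the honeycomb and its three neighbors. By
the claim, we have convergence on the three cells containing $v$. If we have
convergence on two adjacent cells, then we have it at three consecutive vertices
of each cell adjacent to both. In this way convergence spreads to every cell.
\end{proof}

\begin{lem}\label{dense}
For each $v\in\Lambda$, the quadruples
$(\chi(v),\chi(v+v_1),\chi(v+v_2),\chi(v+v_3))$ arising from elliptic systems are
dense in $\CC^4$.
\end{lem}

\begin{proof}
By (P4) we may take $v=0$. Let $(\chi_0,\chi_1,\chi_2,\chi_3)\in\CC^4$ with
$\chi_0\ne0,-1$. For $j=1,2,3$, with indices read cyclically in $\{1,2,3\}$, put
\[
t_j=1+\chi_j+\chi_j\chi_{j+1},\qquad s_j=\chi_jt_{j+1}/\chi_0 .
\]
The three points $(s_j,t_j)$ lie on the line $\chi_0s-t=c$, where
$c=\chi_1\chi_2\chi_3-1$. On this line, the functions $st(s+t)$, $st$, $s+t$, and
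$1$ are polynomials in $s$ of degrees $3,2,1,0$. So there are unique
$\alpha,\beta,\gamma$, rational in the quadruple, such that the cubic
\[
E:\quad st(s+t)+\alpha st+\beta(s+t)+\gamma=0
\]
meets the line in these three points, counted with multiplicity.

Assume that the $s_j$ are distinct, that all $s_j$ and $t_j$ are nonzero, and
that the projective curve $E$ is smooth. These conditions are Zariski open. They
hold for the quadruple $(1,2,2,\frac14)$. Indeed, there
$s_j=t_j=7,\frac72,\frac74$, and the substitution $s=p+r$, $t=p-r$ turns $E$ into
the smooth cubic
\[
r^2\big(p-\tfrac{49}4\big)=(p-7)\big(p-\tfrac72\big)\big(p-\tfrac74\big).
\]
So the conditions hold on a dense subset of $\CC^4$.

The curve $E$ meets the line at infinity transversally at $O=(1:-1:0)$,
$(0:1:0)$, and $(1:0:0)$. The line $s+t+\alpha=0$ meets $E$ only at $O$, so $O$
is a flex. Identify $E$ with $\CC/\Omega$ so that $O$ corresponds to $0$. Then
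the three points of $E$ on any line sum to $0$. Let $(0:1:0)$ correspond to
$\delta$, so that $(1:0:0)$ corresponds to $-\delta$ and $2\delta\notin\Omega$.
Since $(s,t)$, $(t,s)$, and $O$ are collinear, we have $t(z)=s(-z)$.

The function $s(z)$ has simple poles at $0$ and $-\delta$. It vanishes at
$\delta$, because the tangent at $(0:1:0)$ is the line $s=0$. It has no other
poles, so by Abel's theorem its second zero is $-2\delta$. With
$g(z)=\sigma(z+\delta)/\sigma(z-\delta)$, there is therefore a constant
$\kappa\ne0$ such that
\begin{equation}\label{st}
s(z)=\kappa\,\frac{\sigma(z+2\delta)\,\sigma(z-\delta)}{\sigma(z)\,\sigma(z+\delta)}
=\kappa\,\frac{g(z+\delta)}{g(z)},\qquad
t(z)=\kappa\,\frac{g(z)}{g(z-\delta)}.
\end{equation}

Represent the points $(s_j,t_j)$ by $z_j\in\CC$ with $z_1+z_2+z_3=0$. Since $s_j$
and $t_j$ are finite and nonzero, $z_j\not\equiv0,\pm\delta,\pm2\delta$ modulo
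$\Omega$. Comparing zeros and poles gives
\[
\chi_0s(z)-t(z)-c=\kappa'\,
\frac{\sigma(z-z_1)\,\sigma(z-z_2)\,\sigma(z-z_3)}
{\sigma(z-\delta)\,\sigma(z)\,\sigma(z+\delta)}
\]
for some $\kappa'\neq0$. Divide the residue at $-\delta$ by the residue at
$\delta$. On the left the result is $\chi_0$, because $t(z)=s(-z)$. On the right
it is $g(z_1)g(z_2)g(z_3)$.

Now take $(u_1,u_5,u_3)=(z_1,z_2,z_3)$ in \eqref{ell}. By \eqref{cube}, we have
just shown that $\chi(0)=\chi_0$. By \eqref{st},
\[
\frac{\chi(v_j)}{\chi(0)}=\frac{g(z_j+\delta)}{g(z_j)}\cdot
\frac{g(z_{j+1}-\delta)}{g(z_{j+1})}=\frac{s_j}{t_{j+1}}=\frac{\chi_j}{\chi_0}.
\]
Finally, an arbitrarily small change of $(\delta,u_1,u_3)$, with
$u_5=-u_1-u_3$, avoids the countably many hyperplanes on which a value in
\eqref{ell} vanishes. The four cube weights vary continuously under this change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
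A gauge transformation multiplies the generating function of a region by the
product of $g(\Delta)$ over its unit triangles. For $H+N$ and $\oH+N$, this is a
constant divided by one factor for each unit hole. So (c) implies (b), by Theorem
\ref{main} and (P4). Clearly (b) implies (a). Lemmas \ref{propagate} and
\ref{dense} show that (a) implies (d).

Assume (d), and let $\chi^{(\nu)}$ be the cube weights of the approximating
elliptic systems. We first extend the limit to $\Lambda_0$. Each point of
$\Lambda_0$ has the form $N-v_1$ with $N\in\Lambda_1$, and then
$N+v_j\in\Lambda_2$. Apply \eqref{R} to $\chi^{(\nu)}$ at $N$ and use
\eqref{nonzero}. We find that $\chi^{(\nu)}$ converges on all of $\Lambda$ to a
function $\chi$ that omits the values $0$ and $-1$.

Next we rescale the systems so that they converge. For a system with $\br1=1$ and
for $i=1,3,5$, put
\[
\tau=\br2,\qquad r_i(m)=\frac{f_i(m+1)}{f_i(m)},\qquad
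\xi_i(m)=\frac{r_i(m)}{r_i(m-1)},\qquad \pi=\frac{\chi}{1+\chi}.
\]
The case $d=e=1$ of \eqref{W} gives, for $(a,b,c)\in\Lambda$,
\begin{equation}\label{pi}
\begin{aligned}
\pi(a,b,c)&=r_1(a)\,r_3(b)\,r_5(c)/\tau,\\
1+\chi(a,b,c)&=\tau\,r_1(a-1)\,r_3(b-1)\,r_5(c-1).
\end{aligned}
\end{equation}
Hence, for $a+b+c=1$,
\begin{equation}\label{xi}
\frac{\xi_1(a)}{\xi_3(b)}=\frac{\pi(a,b-1,c)}{\pi(a-1,b,c)},\qquad
\frac{\xi_1(a)}{\xi_5(c)}=\frac{\pi(a,b,c-1)}{\pi(a-1,b,c)}.
\end{equation}
Using (P3), (P2), and (P1) in turn, normalize each system in the sequence so that
\[
\xi_1(0)=1,\qquad r_1(0)=r_3(0)=1,\qquad f_1(0)=f_3(0)=f_5(0)=\br1=1.
\]
By \eqref{xi}, every $\xi_i(m)$ has a nonzero limit. So do $r_1(m)$, $r_3(m)$,
and $r_5(m)/r_5(0)$. By \eqref{pi} at the origin, $r_5(0)/\tau$ and
$\tau r_5(0)$ have nonzero limits. After passing to a subsequence, so do $\tau$
and $r_5(0)$. Thus every $f_i(m)$ has a nonzero limit. The case $e=1$ of
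\eqref{W} reads
\begin{equation}\label{bracket}
\br{d+1}=\frac{\br d\,F(1)+F(-d)}{F(0)},
\end{equation}
so every $\br d$ converges, by induction on $d$.

The limits satisfy \eqref{W}. The limiting $f_i$ define a weighting with the same
cube weights as $w$. It is therefore gauge equivalent to $w$, and hence
nondegenerate. The formula in Remark \ref{nondeg} passes to the limit, so all the
limiting $\br m$ are nonzero. Thus the limit is a Weierstrass system, and (c)
holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The stated weightings satisfy (c) by Section \ref{seclai} and (P5), with
$\br m=m$ when $q=1$. Conversely, let $w$ be positive and satisfy (d), and
consider the limiting system constructed in the previous proof.

We may assume that this system is positive. Indeed, $\chi>0$ on $\Lambda$ by
\eqref{R}. By \eqref{xi} and \eqref{pi}, the quantities $\xi_i$, $r_1$, $r_3$,
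$r_5/\tau$, and $\tau^2$ are positive. If $\tau<0$, apply (P3) with $\mu=-1$ and
(P2) with $(\kappa_1,\kappa_3,\kappa_5)=(-1,-1,1)$, and restore $\br1=1$. This
changes the signs of $\tau$ and $r_5$. Now all $f_i(m)$ are positive, and so are
all $\br m$, by \eqref{bracket}.

We first determine $\br m$. Put $\br0=0$ and
$\eta(k)=\br{k+1}\br{k-1}/\br k^2$. For an elliptic system, the identity
$\sigma(z+u)\sigma(z-u)=\sigma(z)^2\sigma(u)^2(\wp(u)-\wp(z))$ gives
\begin{equation}\label{somos}
\br1^2\,g(m+k)\,g(m-k)=\br k^2\big(g(m+1)\,g(m-1)-\eta(k)\,g(m)^2\big)
\end{equation}
for $k\ge1$. Here $g$ is any $f_i$, or $g=\br{\,\cdot\,}$ and $m>k$. This relation
is preserved by (P1)--(P3) and by limits, so it holds for our system. Its left
side is positive. Hence $\eta$ is increasing, and $\eta(k)<\xi_i(m)$ for all
$i,k,m$.

Thus $\eta$ has a finite positive limit. By (P3) with $\mu>0$ and by (P1), we may
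assume that this limit is $1$ and that $\br1=1$. Then $\xi_i\ge1$. Moreover,
\[
\frac{\br{m+k}\br{m-k}}{\br m^2}=\prod_{|j|<k}\eta(m+j)^{k-|j|}\longrightarrow1
\qquad(m\to\infty),
\]
so \eqref{somos} gives $\br k^2-\br{k+1}\br{k-1}=1$. Write $\br2=q+q^{-1}$. The
recurrence forces $\br k=(q^k-q^{-k})/(q-q^{-1})$. If $0<\br2<2$, this sequence
does not stay positive. So we may take $q\ge1$ real.

Next we determine $f=f_i$. Write $r=r_i$ and $\xi=\xi_i$. Relation \eqref{somos}
now reads
\begin{equation}\label{D}
f(m+k)f(m-k)=f(m)^2+\br k^2D(m),
\end{equation}
where $D(m)=f(m+1)f(m-1)-f(m)^2\ge0$. If $D(m)=0$ for some $m$, then
$\prod_{|j|<k}\xi(m+j)^{k-|j|}=1$ for all $k$. In that case $\xi=1$ everywhere,
and $f$ is a single exponential.

Otherwise $D>0$ everywhere and $r$ is strictly increasing. Compare \eqref{D} at
$(m,k)$ with the same relation at $(m,k+1)$ and at $(m+1,k)$. As $k\to\infty$, we
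get
\[
\frac{r(m+k)}{r(m-k-1)}\to q^2,\qquad r(m+k)\,r(m-k)\to\frac{D(m+1)}{D(m)}.
\]
The first limit shows that $q>1$ and that $r(m)\to\kappa q^{\pm1}$ as
$m\to\pm\infty$, for some $\kappa>0$. The second shows that
$D(m+1)=\kappa^2D(m)$. So for $\varphi(m)=\kappa^{-m}f(m)$, the expression
$\varphi(m+1)\varphi(m-1)-\varphi(m)^2$ is constant. Equating two consecutive
values shows that $(\varphi(m+1)+\varphi(m-1))/\varphi(m)$ is constant, and its
limit at infinity is $q+q^{-1}$. Hence $f(m)=\kappa^m(c_+q^m+c_-q^{-m})$, and
$c_\pm>0$ because $f$ is positive and is not a single exponential.

Suppose that exactly $p$ of the functions $f_1,f_3,f_5$ are of this second kind.
Then $F=f_1f_3f_5$ is a positive combination of $p+1$ exponentials with distinct
positive bases. Relation \eqref{W} with $a=b=c=0$ and $d=e$ says that
\[
F(d)+F(-d)=(q^d+q^{-d})\,F(0)\qquad(d\ge1).
\]
Since exponentials are linearly independent, every base is $q$ or $q^{-1}$. So
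$p\le1$, and $F(m)=(Xq^m+Yq^{-m})/2$ with $X,Y\ge0$ and $X+Y>0$. After a
rotation, $f_1$ and $f_5$ are single exponentials. Then (P1) and (P2) replace
$(f_1,f_3,f_5)$ by $(1,F,1)$ without changing the cube weights.
\end{proof}

\end{document}
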